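\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Nul}{\mathfrak{N}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ms}{\mathsf{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spr}[2]{\langle #1,#2\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[Singular $m$-Functions of Static Spacetimes]{On the Singular Weyl--Titchmarsh Function of Static Asymptotically Anti-de Sitter Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}


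\begin{abstract}
We consider Schr\"odinger operators on Riemannian manifolds whose potential has a Bessel singularity $l(l+1)/x^2$, $l>-\frac12$, at the boundary. We prove that the singular Weyl function, known on an arbitrarily small open part of the boundary, determines the manifold, the metric, and the potential. It follows that a smooth static asymptotically anti-de Sitter spacetime is determined by the Dirichlet-to-Neumann map of the Klein--Gordon equation, unless the mass lies in an explicit finite set. For conformally compact time slices we find this set exactly. The method also shows that a complete manifold and a potential on it are determined by the Taylor series of the heat kernel at one point.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the inverse spectral problem for
\be\label{eq:tau}
\tau=-\Delta_g+V,\qquad V=\frac{l(l+1)}{x^2}+O(x^{-1}),\quad l>-\frac12,
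\ee
on a smooth Riemannian manifold $(X,g)$ of dimension $n\ge2$ with boundary $Y$. Here $x$ is the distance to $Y$, and $H$ will denote the Friedrichs realization of $\tau$ in $L^2(X)$. Such operators govern scalar fields on static asymptotically anti-de Sitter spacetimes
\be\label{eq:ads}
\mathbf g=\Omega^{-2}(-dt^2+g),\qquad \Omega=x+O(x^2),
\ee
where $\Omega\in C^\infty(X)$ is positive in the interior $X^\circ$. Indeed, put $w=\Omega^{-(n-1)/2}$. Then $\E^{-\I\sqrt z\,t}u/w$ solves the Klein--Gordon equation $(\Box_{\mathbf g}-\ms^2)\Psi=0$ precisely when $\tau u=zu$ with
\be\label{eq:Vads}
V=\frac{\ms^2}{\Omega^2}+\frac{\Delta_g w}{w},\qquad \Big(l+\frac12\Big)^2=\ms^2+\frac{n^2}{4}.
\ee
The restriction on $l$ is the strict Breitenlohner--Freedman bound $\ms^2>-n^2/4$ \cite{bf}.

For $f\in C^\infty(Y)$ and $z\notin\sigma(H)$ there is a distinguished solution
\be\label{eq:psi}
\psi(z,f)=\theta(z,f)+x^{l+1}\big(M(z)f+O(x)\big)
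\ee
of $\tau\psi=z\psi$, where $\theta(z,f)=x^{-l}(\frac{f}{2l+1}+\dots)$ is a Frobenius series computed from the Taylor series of the coefficients at $Y$. We call $M(z)$ the singular Weyl function. It is the Dirichlet-to-Neumann map at frequency $\sqrt z$, and in the AdS/CFT correspondence it is the boundary two-point function \cite{wi}. The inverse problem of holography asks whether it determines the interior.

When $V$ is smooth up to $Y$, the answer is classical. It rests on the boundary control method of Belishev and Kurylev \cite{bk} and on Tataru's unique continuation theorem \cite{ta}; see \cite{kkl}. For $V=0$, $n\ge3$, and compact $X$, the recent preprint \cite{oai} obtains uniqueness even from the value $z=0$. The singular problem in one dimension is also well understood \cite{gz,kst,eck,lw}. For \eqref{eq:tau} three difficulties appear:
\begin{itemize}
\item For $l\ge\frac12$ there is no boundary condition to vary, $\psi(z,f)$ is not square integrable, and $M(z)$ may depend on a choice of counterterms.
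\item The potential is not integrable at $Y$, so Tataru's theorem does not apply there.
\item The equation sees $\Omega$ only through the nonlinear expression \eqref{eq:Vads}.
\end{itemize}

The closest result known to us is due to Enciso, Uhlmann, and Wrochna \cite{euw}. They allow non-static spacetimes and show that, outside a countable set of masses, the Dirichlet-to-Neumann map determines the Taylor series of the metric at the boundary. This gives uniqueness for analytic and for Einstein metrics. Holzegel and Shao \cite{hs} prove unique continuation from the conformal boundary for long time intervals under a pseudoconvexity condition. S\'a Barreto \cite{sb} solves the inverse problem on asymptotically hyperbolic manifolds, where the boundary is at infinite distance for the waves. We know of no uniqueness theorem for general smooth metrics \eqref{eq:ads}.

We prove such a theorem here. The restriction of $M(z)$ to any nonempty open set $\Gamma\subset Y$, known up to an entire function of $z$, determines $X$, $g$, and $V$ (Theorem~\ref{th:main}). No analyticity, spatial symmetry, convexity, or non-trapping condition is imposed, and $X$ may have complete ends such as black hole horizons. The factor $\Omega$ is determined as well, unless
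\be\label{eq:exc}
\ms^2=\tfrac{n-1}{4}\,k(n-k)
\ee
for some $k\in\{1,\dots,n+1\}$. For compact $X$ the exceptional masses are exactly those with $1\le k\le n-1$ (Theorem~\ref{th:ads}). We do not treat $l=-\frac12$ or non-static spacetimes.

The proof passes through a second result. The Taylor series of the heat kernel at a single interior point, known for all times, determines $X$, $g$, and $V$ (Theorem~\ref{th:point}). The earlier theorems with interior data that we know of require an open set or a hypersurface \cite{krkl,hlos}. An analogous use of all angular modes at a cusp appears in \cite{ikl}.

Two tools are combined:
\begin{enumerate}
\item The idea of Kostenko and Teschl \cite{kt} for Bessel operators on a half line (see also \cite{kl}). They control Frobenius expansions by Hardy operators, and use this to show that the Weyl solution is the resolvent applied to a super singular vector, that is, to an element of a negative space in the scale of $H$. We carry this over to \eqref{eq:tau} in Lemmas~\ref{lem:B}, \ref{lem:theta}, and \ref{lem:M}.
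\item Lebeau's strong unique continuation theorem for waves \cite{le}, which we extend to the singular boundary in Theorem~\ref{th:uc}.
\end{enumerate}
Together they show that the super singular vectors can play the role of the boundary sources in the boundary control method.

Section~\ref{sec:ex} treats the product case. Section~\ref{sec:asy} describes solutions near $Y$, and Section~\ref{sec:m} contains the uniqueness theorems. Appendix~\ref{app:c} proves the Carleman inequality we need, and Appendix~\ref{app:w} states two known facts about the wave equation.

\section{An example}\label{sec:ex}

Let $X=[0,\infty)\times Y$, $g=dx^2+h$, and $V=l(l+1)/x^2$. If $(Y,h)$ is a flat torus and $\Omega=x$, then \eqref{eq:ads} is a quotient of the Poincar\'e patch of anti-de Sitter space. Suppose that $\nu=l+\frac12$ is not an integer, and let $-\Delta_hf=\mu f$, $\|f\|=1$. With $\kappa=\sqrt{\mu-z}$ and the Macdonald function $K_\nu$ we have
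\[
\psi(z,f)=\frac{(\kappa/2)^\nu}{\Gamma(\nu+1)}\sqrt x\,K_\nu(\kappa x)f,\qquad
M(z)f=\frac{\Gamma(-\nu)}{2^{2\nu+1}\Gamma(\nu+1)}(\mu-z)^\nu f.
\]
Stieltjes inversion gives the measure
\[
d\rho(\lambda)=\frac{(\lambda-\mu)_+^\nu}{2^{2\nu+1}\Gamma(\nu+1)^2}\,d\lambda .
\]
For $l\ge\frac12$ the function $(1+\lambda^2)^{-1}$ is not integrable against $\rho$. The vector that generates $\rho$ therefore lies too far down the scale of spaces to define a boundary condition. It still generates a spectral measure, and this is all we shall use.

\section{Asymptotics of solutions}\label{sec:asy}

\subsection{General results}

A function is called \emph{flat} on a set if it vanishes there with all derivatives.

\begin{hypothesis}\label{hyp}
$(X,g)$ is a smooth connected Riemannian manifold of dimension $n\ge2$. It is complete as a metric space, and its boundary $Y$ is compact and possibly empty. The potential $V\in C^\infty(X^\circ)$ is real and bounded from below outside every neighborhood of $Y$. Near $Y$ the function $x^2V$ is smooth up to $Y$, and on $Y$ it equals $l(l+1)$ for a constant $l>-\frac12$.
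\end{hypothesis}

Fix a collar $[0,a]\times Y$ with coordinates $(x,y)$ in which $g=dx^2+h(x)$, and let $dS$ be the volume of $h(0)$. For $u\in C_c^\infty(X^\circ)$ and $\eps>0$, Hardy's inequality gives
\be\label{eq:hardy}
\int_{x<a}\frac{|u|^2}{x^2}\le(4+\eps)\int_X|\nabla u|^2+C_\eps\int_X|u|^2 .
\ee
As $l(l+1)>-\frac14$, the form of $\tau$ is bounded from below, and the square of the form norm is equivalent to $\int|\nabla u|^2+(1+|V|)|u|^2$. Adding a constant to $V$ only translates $z$, so we assume $H\ge0$. When two operators are compared, we add the same constant to both.

Let $\D$ be the intersection of the domains of all powers $H^k$, with the seminorms $\|H^ku\|$. It contains every smooth, compactly supported function on $X$ that is flat on $Y$. By elliptic regularity it embeds continuously into $C^\infty(X^\circ)$.

\begin{lemma}\label{lem:B}
There is a continuous linear map $B:\D\to C^\infty(Y)$ such that
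\be\label{eq:B}
u=x^{l+1}\big(Bu+O(x)\big),\qquad \partial_xu=x^l\big((l+1)Bu+O(x)\big),\qquad u\in\D.
\ee
If $\Gamma\subset Y$ is open and $BH^ju=0$ on $\Gamma$ for all $j\ge0$, then every derivative of $u$ is $O(x^N)$ for every $N$, locally uniformly over $\Gamma$. All estimates hold after differentiation in $y$, with constants bounded by seminorms of $u$.
\end{lemma}

\begin{proof}
We first show by induction on $k$ that $\chi\partial_y^\alpha u\in H^1_0$ for all $u\in\D$, $|\alpha|\le k$, and smooth cutoffs $\chi$ supported in a chart of the collar. For $k=0$ this holds because $u$ is in the form domain. Assume it for $k$, and let $v=\chi\partial_y^\alpha u$ with $|\alpha|=k$. Then
\[
\tau v=\chi\partial_y^\alpha Hu+[\tau,\chi\partial_y^\alpha]u .
\]
The commutator has order $k+1$ and contains at most one derivative in $x$. Its only singular terms are $O(x^{-1})$ times tangential derivatives of order at most $k$. Hence $\tau v\in L^2$ by \eqref{eq:hardy}. The form of $\tau$ is coercive on $H^1_0$ up to a multiple of the $L^2$ norm, and tangential difference quotients of $V$ are $O(x^{-1})$. So the difference quotients of $v$ in $y$ are bounded in $H^1_0$, which completes the induction. In particular, $u=O(x^{1/2})$ in $C^\infty(Y)$.

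Write the volume of $g$ as $J\,dx\,dS$, where $J=1+O(x)$, and put $v=J^{1/2}u$. Then
\[
-v''+\frac{l(l+1)}{x^2}v=F,\qquad F=J^{1/2}Hu-Q(x)v,
\]
where $xQ(x)$ is a smooth family of differential operators on $Y$. Suppose that all elements of $\D$ are $O(x^\gamma)$ for some $\gamma\ge\frac12$. Then $F=O(x^{\gamma-1})$, and variation of constants gives
\be\label{eq:voc}
(2l+1)v=x^{-l}\int_0^xs^{l+1}F\,ds+x^{l+1}\Big(c+\int_x^as^{-l}F\,ds\Big)
\ee
with $c\in C^\infty(Y)$ determined by $v(a)$. No multiple of $x^{-l}$ occurs because $v=O(x^{1/2})$ and $-l<\frac12$. If $\gamma\le l$, then \eqref{eq:voc} improves the exponent to $\gamma+\frac12$. If $\gamma>l$, it gives the exponent $l+1$. Thus after finitely many steps $\gamma=l+1$ and $F=O(x^l)$. Now \eqref{eq:voc} takes the form
\[
v=x^{l+1}Bu+\frac1{2l+1}\Big(x^{-l}\int_0^xs^{l+1}F\,ds-x^{l+1}\int_0^xs^{-l}F\,ds\Big),
\]
which defines $Bu$ and proves \eqref{eq:B}.

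Finally, let $BH^ju=0$ on $\Gamma$ for all $j$. If all $H^ju$ are $O(x^\gamma)$ over $\Gamma$ with $\gamma\ge l+1$, the last formula shows that they are $O(x^{\gamma+1})$. Hence they are $O(x^N)$ for all $N$. The derivatives in $x$ are estimated by the same formula and the differential equation.
\end{proof}

\subsection{Series representation of $\theta(z,f)$}

\begin{lemma}\label{lem:theta}
For $f\in C^\infty(Y)$ there is a function $\theta(z,f)=x^{-l}(\alpha+\beta\log x)$, where $\alpha,\beta\in C^\infty(X)$ are supported in the collar and entire in $z$, such that:
\begin{enumerate}
\item $\alpha=f/(2l+1)$ and $\beta=0$ on $Y$;
\item $\beta\equiv0$ if $2l+1\notin\N$, and otherwise the Taylor series of $\alpha$ in $x$ has no term $x^{2l+1}$;
\item $e(z,f):=(\tau-z)\theta(z,f)$ is flat on $Y$, and is an entire $\D$-valued function.
\end{enumerate}
It is unique up to a function that is flat on $Y$.
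\end{lemma}

\begin{proof}
In the collar we have $x^2(\tau-z)=\iota(x\partial_x)+xP(z)$. Here $\iota(s)=-(s+l)(s-l-1)$, and $P(z)$ is a differential operator in $x\partial_x$ and $\partial_y$ with smooth coefficients, affine in $z$. Insert the formal series $\sum_{j\ge0}x^{j-l}(\alpha_j+\beta_j\log x)$. The terms of order $x^{j-l}$ give
\[
\iota(j-l)(\alpha_j+\beta_j\log x)+\iota'(j-l)\beta_j=\text{an expression in the earlier coefficients}.
\]
For $j\ge1$ this determines $\alpha_j$ and $\beta_j$ unless $j=2l+1$. In that case no logarithm has occurred before and $\iota'(l+1)\ne0$, so $\beta_j$ is determined and we set $\alpha_j=0$. All coefficients are polynomials in $z$. It remains to sum both series by Borel's lemma, applied in the Fr\'echet space of entire $C^\infty(Y)$-valued functions.
\end{proof}

\subsection{Waves with vanishing trace}

Let $\Sigma$ be either a nonempty open subset of $Y$ or a single point of $X^\circ$. In the first case let $\Nul(\Sigma)$ consist of all $u\in\D$ with $Bu=0$ on $\Sigma$. In the second case let it consist of all $u\in\D$ that are flat at this point. In both cases $\Nul(\Sigma)$ is a closed subspace of $\D$.

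\begin{theorem}\label{th:uc}
Let $u_0\in\D$ and $T>0$. Then $\cos(t\sqrt H)u_0\in\Nul(\Sigma)$ for all $|t|<T$ if and only if $u_0$ vanishes on $\{d(\cdot,\Sigma)<T\}$.
\end{theorem}

For an interior point this follows from \cite{le} and \cite{ta}. The proof below covers both cases. It uses Boman's transformation \cite{bo} in the manner of Vessella \cite{ve}.

\begin{proof}
The function $u(t)=\cos(t\sqrt H)u_0$ is smooth in $t$ with values in $\D$. If $u_0$ vanishes on the stated set, then $u(t)$ vanishes near $\Sigma$ for $|t|<T$ by \eqref{eq:fps}.

Conversely, let $u(t)\in\Nul(\Sigma)$ for $|t|<T$. Then $H^j\partial_t^iu=(-1)^j\partial_t^{2j+i}u$ also lies in $\Nul(\Sigma)$. By Lemma~\ref{lem:B}, or by definition if $\Sigma$ is a point, $u$ is smooth near $(-T,T)\times\Sigma$ and flat on this set. Fix $p\in\Sigma$, $T'<T$, and $0<\delta<T-T'$. We use the coordinates and the radius $r$ from Lemma~\ref{lem:carl2}. Below, the constants $C_i$ do not depend on $k$, on $\eps$, or on $t_0\in[-T',T']$.

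Let $L_k(t)=c_k(1-t^2/\delta^2)^k$, normalized by $\int_{-\delta}^\delta L_k=1$, so that $c_k=O(\sqrt k)$. For $|s|\le\delta$ put
\[
v_k(s,\cdot)=\int_{-\delta}^\delta L_k(t+\I s)\,u(t_0+t,\cdot)\,dt .
\]
Near $p$ we have $|v_k|+|\nabla v_k|+|\partial_sv_k|\le C_1^k$, and $v_k(0,\cdot)\to u(t_0,\cdot)$ uniformly. Moreover, $v_k$ is flat on $[-\delta,\delta]\times\Sigma$. Since $\tau u=-\partial_t^2u$, integration by parts gives
\[
(\tau-\partial_s^2)v_k=\Big[L_k'(t+\I s)\,u(t_0+t)-L_k(t+\I s)\,\partial_tu(t_0+t)\Big]_{t=-\delta}^{t=\delta}.
\]
For $t=\pm\delta$ we have $|1-(t+\I s)^2/\delta^2|\le3|s|/\delta$. Hence the right-hand side is bounded by $C_2^k|s|^{k-1}$.

Choose a small $R<\min(\delta,R_0)$ and a cutoff $\chi$ supported in $\{r<R\}$ which equals one for $r\le R/2$. The commutator with $\chi$ is supported in $\{r\ge R/2\}$, so
\[
|(\tau-\partial_s^2)(\chi v_k)|\le C_3^kr^{k-1}.
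\]
Lemma~\ref{lem:carl2} with $\sigma=k-1$ now gives $\|v_k\|_{L^2(r<\eps)}\le C_4^k\eps^{k-1}$ for $\eps\le R/2$. Combine this with
\[
|v_k(0,\cdot)|^2\le\int_0^{\eps/2}\Big(\frac2\eps|v_k|^2+2|v_k||\partial_sv_k|\Big)ds .
\]
We find that the square of the $L^2$ norm of $v_k(0,\cdot)$ over the coordinate ball of radius $\eps/2$ is at most $C_5^k\eps^{k-2}$. Take $\eps<1/C_5$ and let $k\to\infty$. Then $u$ vanishes on $[-T',T']\times O$ for a neighborhood $O$ of $p$ in $X$.

By Theorem~\ref{th:tataru}, applied in $X^\circ$, we get $u_0=0$ on $\{d(\cdot,p)<T'\}$. As $p\in\Sigma$ and $T'<T$ were arbitrary, the claim follows.
\end{proof}

\section{Singular $m$-functions}\label{sec:m}

\subsection{Some general facts}

Let $\D'$ be the space of continuous conjugate linear functionals on $\D$. It is the union of the negative spaces in the scale of $H$, and $H$ extends by duality to an operator $\widetilde H$ on $\D'$. If $\chi$ is a bounded Borel function with compact support, then $\chi(H)$ maps $L^2(X)$ continuously into $\D$. By duality it also maps $\D'$ into $\D$. Thus, with $E$ the spectral resolution of $H$, any $\varphi,\varphi'\in\D'$ define a measure
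\[
\rho_{\varphi,\varphi'}(I)=\spr{E(I)\varphi}{E(I)\varphi'},\qquad I\subset\R\text{ bounded}.
\]
We need two families of super singular vectors:
\be\label{eq:ss}
\spr{\varphi_f}{u}=\int_Yf\,\overline{Bu}\,dS,\qquad \spr{\varphi_\alpha}{u}=\overline{\partial^\alpha u(p)} .
\ee
Here $f\in C^\infty(Y)$, and the derivatives are taken in a fixed chart at $p\in X^\circ$.

For $z\notin\sigma(H)$ define
\[
\psi(z,f)=\theta(z,f)-(H-z)^{-1}e(z,f),\qquad M(z)f=-B(H-z)^{-1}e(z,f).
\]
Adding a flat function to $\theta$ changes neither of them. Clearly $\tau\psi=z\psi$, and \eqref{eq:psi} holds by Lemma~\ref{lem:B}. We regard $M(z)$ as the form
\[
M(z)[f,f']=\int_Y\big(M(z)f\big)\overline{f'}\,dS .
\]
Counterterms built from finitely many coefficients of $\theta$ change it by a polynomial in $z$.

\begin{lemma}\label{lem:M}
We have $(\widetilde H-z)\psi(z,f)=\varphi_f$. Moreover, for every $R>0$ the function
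\[
M(z)[f,f']-\int_{[0,R)}\frac{d\rho_{\varphi_f,\varphi_{f'}}(\lambda)}{\lambda-z}
\]
extends holomorphically to $|z|<R$.
\end{lemma}

\begin{proof}
By \eqref{eq:B}, the function $\theta=\theta(z,f)$ defines an element of $\D'$ which is entire in $z$. For $u\in\D$ apply Green's formula on $\{x>\eps\}$. By \eqref{eq:B} and Lemma~\ref{lem:theta}, the boundary term $\theta\,\partial_x\bar u-\bar u\,\partial_x\theta$ tends to $f\,\overline{Bu}$ as $\eps\to0$. Hence $(\widetilde H-z)\theta=e+\varphi_f$, which proves the first claim.

Put $E_R=E([0,R))$. Then $E_Re=(H-z)E_R\theta-E_R\varphi_f$, and so
\begin{align*}
M(z)[f,f']={}&\spr{(H-z)^{-1}E_R\varphi_f}{E_R\varphi_{f'}}-\spr{\theta(z,f)}{E_R\varphi_{f'}}\\
&-\spr{(H-z)^{-1}(1-E_R)e(z,f)}{\varphi_{f'}} .
\end{align*}
The first term is the integral in the statement. The other two are holomorphic for $|z|<R$.
\end{proof}

From now on $(X_j,g_j,V_j)$, $j=1,2$, are two triples of the same dimension that satisfy Hypothesis~\ref{hyp}. An \emph{intertwiner} is a unitary map $U:L^2(X_1)\to L^2(X_2)$ with $UH_1=H_2U$. It maps $\D_1$ onto $\D_2$.

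\begin{lemma}\label{lem:U}
Let $(\varphi^{(j)}_i)_{i\in\mathcal I}$ be a family in $\D_j'$ whose common kernel is $\Nul_j(\Sigma_j)$, $j=1,2$. Suppose that the measures $\rho_{\varphi_i^{(j)},\varphi_{i'}^{(j)}}$ do not depend on $j$. Then there is an intertwiner with
\[
\spr{\varphi_i^{(2)}}{Uu}=\spr{\varphi_i^{(1)}}{u},\qquad u\in\D_1,\ i\in\mathcal I .
\]
\end{lemma}

\begin{proof}
Consider the vectors $\chi(H_j)\varphi_i^{(j)}$, with $\chi$ a bounded Borel function of compact support. Their scalar products do not depend on $j$, and their closed span reduces $H_j$. If this span were not all of $L^2(X_j)$, its orthogonal complement would contain some $u\ne0$ with bounded spectral support. Taking $\chi(\lambda)=\cos(t\sqrt\lambda)$ on this support, we would get $\cos(t\sqrt{H_j})u\in\Nul_j(\Sigma_j)$ for all $t$. This contradicts Theorem~\ref{th:uc}.

Hence $U\chi(H_1)\varphi^{(1)}_i=\chi(H_2)\varphi^{(2)}_i$ defines an intertwiner. The stated identity follows because $E_Ru\to u$ in $\D$.
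\end{proof}

\begin{lemma}\label{lem:dist}
If an intertwiner maps $\Nul_1(\Sigma_1)$ onto $\Nul_2(\Sigma_2)$, then it intertwines the operators of multiplication by $d_1(\cdot,\Sigma_1)$ and $d_2(\cdot,\Sigma_2)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{th:uc}, $U$ maps the subspaces
\[
\{u\in\D_j: u=0\text{ where }d_j(\cdot,\Sigma_j)<T\},\qquad j=1,2,
\]
onto each other. The closure of such a subspace lies between $L^2(\{d_j>T\})$ and $L^2(\{d_j\ge T\})$. These two spaces coincide for all but countably many $T$. So $U$ intertwines the spectral families of the two multiplication operators.
\end{proof}

\subsection{Main theorems}

\begin{theorem}\label{th:main}
Let $\Gamma$ be a nonempty open subset of both $Y_1$ and $Y_2$, the two copies being identified by a diffeomorphism. Then the following are equivalent:
\begin{enumerate}
\item $M_1(z)[f,f']-M_2(z)[f,f']$ is entire for all $f,f'\in C_c^\infty(\Gamma)$.
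\item There is an isometry $\Phi:X_1\to X_2$ with $V_1=V_2\circ\Phi$ and $\Phi|_\Gamma=\mathrm{id}$.
\end{enumerate}
If both spectra are discrete, these are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{2}
\item There are orthonormal bases of eigenfunctions $\phi_k^{(j)}$, with the same eigenvalues, such that $B_1\phi_k^{(1)}=B_2\phi_k^{(2)}$ on $\Gamma$ for all $k$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:point}
Fix arbitrary coordinates centered at points $p_j\in X_j^\circ$. Suppose that for every $t>0$ the kernels of $\E^{-tH_1}$ and $\E^{-tH_2}$ have the same Taylor series at $(0,0)$. Then there is an isometry $\Phi:X_1\to X_2$ with $V_1=V_2\circ\Phi$ and $\Phi(p_1)=p_2$.
\end{theorem}

In both cases we construct an intertwiner and show that it comes from an isometry. This is done in four steps.

\subsubsection{Step 1. Multiplication operators}

\begin{lemma}\label{lem:mult}
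Let $O$ be a connected open set, identified diffeomorphically with subsets of $X_1^\circ$ and $X_2^\circ$. Suppose that an intertwiner maps $L^2(O)$ onto $L^2(O)$ and acts there as multiplication by a function $\omega$. Then $g_1=g_2$ and $V_1=V_2$ on $O$, and $\omega$ is a constant of modulus one.
\end{lemma}

\begin{proof}
Since $UC_c^\infty(O)\subset\D_2$, the function $\omega$ is smooth. Unitarity gives $|\omega|^2d\mathrm{vol}_2=d\mathrm{vol}_1$, so $\omega$ has no zeros. Now compare coefficients in $\omega\tau_1u=\tau_2(\omega u)$ for $u\in C_c^\infty(O)$. The second order terms give $g_1=g_2$, hence $|\omega|=1$. The first order terms then give $d\omega=0$, and the remaining terms give $V_1=V_2$.
\end{proof}

\subsubsection{Step 2. An interior point}

Fix an intertwiner $U$. Call $p_1\in X_1^\circ$ and $p_2\in X_2^\circ$ \emph{matched} if there are normal coordinates at these points in which $u$ and $Uu$ have the same Taylor series for every $u\in\D_1$.

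\begin{lemma}\label{lem:local}
If $p_1$ and $p_2$ are matched, then in these coordinates $g_1=g_2$, $V_1=V_2$, and $Uu=u$ for all $u\in\D_1$ on a fixed ball around the origin.
\end{lemma}

\begin{proof}
Take geodesic polar coordinates $(r,\vartheta)\in(0,\eps)\times\mathbb S^{n-1}$ at both points, with $\eps$ small. Write the volumes as $J_j\,dr\,d\vartheta$, where $J_j=r^{n-1}(1+O(r))$. Multiplication by $J_j^{1/2}$ identifies $L^2$ of either ball with $L^2((0,\eps);L^2(\mathbb S^{n-1}))$. It turns $\tau_j$ into $-\partial_r^2+\Lambda_j(r)$, where $\Lambda_j(r)$ differentiates only in $\vartheta$.

By Lemma~\ref{lem:dist}, $U$ acts on this space and commutes with all bounded functions of $r$. Since $\D_2$ consists of smooth functions, $U$ preserves $C_c^\infty((0,\eps)\times\mathbb S^{n-1})$. There we have $[\tau_j,r]=-2\partial_r$, so $U$ also commutes with $\partial_r$.

Let $Z\in C^\infty(\mathbb S^{n-1})$. As $U$ commutes with functions of $r$, there is a smooth function $\hat Z(r,\vartheta)$ with $U(\chi Z)=\chi\hat Z$ for all $\chi\in C_c^\infty(0,\eps)$. Then
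\[
\chi'\hat Z=U(\chi'Z)=\partial_r(\chi\hat Z),
\]
so $\hat Z$ does not depend on $r$. Thus $U=1\otimes U_0$ with an isometry $U_0$ of $L^2(\mathbb S^{n-1})$.

Now let $u\in C_c^\infty(X_1^\circ)$ equal a homogeneous polynomial $r^kZ(\vartheta)$ near $p_1$. By assumption $Uu=r^kZ+O(r^{k+1})$. Divide the identity
\[
(J_2^{1/2}Uu)(r,\cdot)=U_0\big((J_1^{1/2}u)(r,\cdot)\big)
\]
by $r^{k+(n-1)/2}$ and let $r\to0$. This gives $U_0Z=Z$. Such $Z$ span a dense subspace, so $U_0=1$. Hence $U$ is multiplication by $(J_1/J_2)^{1/2}>0$ on the ball, and Lemma~\ref{lem:mult} applies.
\end{proof}

\subsubsection{Step 3. Continuation}

\begin{lemma}\label{lem:global}
If one pair of points is matched, then there is an isometry $\Phi:X_1\to X_2$ with $V_1=V_2\circ\Phi$ and $u=(Uu)\circ\Phi$ for all $u\in\D_1$.
\end{lemma}

\begin{proof}
Let $G\subset X_1^\circ$ be the set of points that are matched with some point. The partner $\Phi(p)$ of $p\in G$ is unique, because $u(p)=(Uu)(\Phi(p))$ and $\D_2$ separates the points of $X_2^\circ$. By Lemma~\ref{lem:local}, $G$ is open and $\Phi$ is a local isometry that preserves the potential.

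Let $c:[0,1]\to X_1^\circ$ be a smooth path with $c([0,1))\subset G$. Then $\Phi\circ c$ has finite length, so by completeness it has a limit $p_2\in X_2$. Choose $u\in C_c^\infty(X_1^\circ)$ with $u(c(1))=1$. Then $Uu\to1$ along $\Phi\circ c$, whereas $Uu\to0$ at $Y_2$ by \eqref{eq:B}. Hence $p_2\in X_2^\circ$. Along a sequence of parameters tending to $1$, the orthonormal frames that define the matching coordinates converge. Taylor coefficients in normal coordinates depend continuously on the frame, so $c(1)$ and $p_2$ are matched.

Since $X_1^\circ$ is connected, it follows that $G=X_1^\circ$. The same argument for $U^{-1}$ provides the inverse of $\Phi$. So $\Phi$ is an isometry of the interiors and extends to the completions. It preserves $x$ and the normal geodesics. In the collars it therefore has the form $(x,y)\mapsto(x,\Phi_0(y))$ and is smooth up to the boundary.
\end{proof}

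\begin{proof}[Proof of Theorem~\ref{th:point}]
The derivatives of the heat kernel at $(0,0)$ are the Laplace transforms of the measures $\rho_{\varphi_\alpha,\varphi_\beta}$, with $\varphi_\alpha$ from \eqref{eq:ss}. So these measures agree for $j=1,2$. Lemma~\ref{lem:U} gives an intertwiner such that $u$ and $Uu$ have the same Taylor series in the given coordinates.

Apply this to $u$ and to $H_1u$, where $u$ is a polynomial near the origin. It follows that $(\tau_1-\tau_2)u$ is flat at the origin for every polynomial $u$. Hence $g_1$ and $g_2$ have the same Taylor series, and so do their exponential maps in a common orthonormal frame. Thus $p_1$ and $p_2$ are matched, and Lemma~\ref{lem:global} applies.
\end{proof}

\begin{remark}
A smooth function that vanishes on a measurable set is flat at the density points of that set. Hence it also suffices to know the heat kernels on $A\times A$, where $A$ is any subset of positive measure in a chart.
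\end{remark}

\subsubsection{Step 4. The boundary}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Clearly (2) implies (1) and, for discrete spectra, (3).

Assume (1). By Lemma~\ref{lem:M} and Stieltjes inversion, the measures $\rho_{\varphi_f,\varphi_{f'}}$ with $f,f'\in C_c^\infty(\Gamma)$ agree for $j=1,2$. Lemma~\ref{lem:U} gives an intertwiner with $(B_2Uu)\,dS_2=(B_1u)\,dS_1$ on $\Gamma$. If instead (3) holds, set $U\phi_k^{(1)}=\phi_k^{(2)}$. Eigenfunction expansions of elements of $\D$ converge in $\D$, so $B_2Uu=B_1u$ on $\Gamma$.

In both cases $U\Nul_1(\Gamma')=\Nul_2(\Gamma')$ for every nonempty open $\Gamma'\subset\Gamma$. By Lemma~\ref{lem:dist}, $U$ intertwines multiplication by $d_1(\cdot,\Gamma')$ and $d_2(\cdot,\Gamma')$ for all these sets.

Fix $y_0\in\Gamma$ and a closed coordinate ball $K\subset\Gamma$ centered at $y_0$. Choose $\eps$ smaller than both collar widths and such that $d_j(K,Y_j\setminus\Gamma)>2\eps$. For every open ball $\Gamma'\subset K$ and every $T\le\eps$ we claim that, in collar coordinates,
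\be\label{eq:cyl}
\{p\in X_j: d_j(p,\Gamma')=d_j(p,\Gamma)<T\}=[0,T)\times\overline{\Gamma'} .
\ee
The inclusion $\supset$ is clear. If $p$ belongs to the left-hand side, then $p=(x,y)$ lies in the collar and $d_j(y,\Gamma')<2\eps$. So $y\in\Gamma$, and therefore $d_j(p,\Gamma')=d_j(p,\Gamma)=x$. As $y$ is the only boundary point at distance $x$ from $p$, we get $y\in\overline{\Gamma'}$.

Identify the two copies of $\mathcal C=[0,\eps)\times K$. By \eqref{eq:cyl}, $U$ commutes with the indicator functions of the sets $[0,T)\times\overline{\Gamma'}$. These sets include $\mathcal C$ and generate its Borel sets up to null sets. So $U$ maps $L^2(\mathcal C)$ onto itself and acts there as a multiplication operator. By Lemma~\ref{lem:mult} the metrics agree on $\mathcal C$ and the multiplier is a constant $\omega$ of modulus one.

Replace $U$ by $\bar\omega U$. Then the interior points of $\mathcal C$ are matched with themselves, and Lemma~\ref{lem:global} provides $\Phi$. Near any point of $\Gamma$ the argument above shows that $|Uu|=|u|$ in collar coordinates. Together with $u=(Uu)\circ\Phi$ for all $u\in\D_1$, this forces $\Phi=\mathrm{id}$ there.
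\end{proof}

\subsection{The conformal factor}

Consider two spacetimes $\mathbf g_j$ as in \eqref{eq:ads} and a mass with $\ms^2>-n^2/4$. Assume that the triples $(X_j,g_j,V_j)$ given by \eqref{eq:Vads} satisfy Hypothesis~\ref{hyp}. This is automatic for compact $X_j$, and it also holds for the exterior of a Schwarzschild--anti-de Sitter black hole.

\begin{theorem}\label{th:ads}
Suppose that condition {\rm(1)} of Theorem~\ref{th:main} holds, and identify $(X_1,g_1)$ with $(X_2,g_2)$ by $\Phi$. Then $\mathbf g_2=\zeta^{4/(n-1)}\mathbf g_1$, where $\zeta\in C^\infty(X)$ is positive and satisfies
\be\label{eq:zeta}
\Delta_g\zeta+2\spr{\nabla\log w_1}{\nabla\zeta}=\ms^2\Omega_1^{-2}\zeta\big(1-\zeta^{4/(n-1)}\big),\qquad\zeta|_Y=1 .
\ee
Conversely, every such $\zeta$ leaves $M(z)$ unchanged. Moreover:
\begin{enumerate}
\item $\mathbf g_1=\mathbf g_2$ unless \eqref{eq:exc} holds for some $k\in\{1,\dots,n+1\}$.
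\item If $X$ is compact, then $\mathbf g_1=\mathbf g_2$ unless \eqref{eq:exc} holds for some $k\in\{1,\dots,n-1\}$. For each of these masses there is a compact example with $\mathbf g_1\ne\mathbf g_2$.
\end{enumerate}
\end{theorem}

A nonlinear conformal gauge of this kind is known from Calder\'on's problem at fixed frequency \cite{dkn}.

\begin{proof}
Put $\zeta=w_2/w_1$. It is smooth and equals one on $Y$. By \eqref{eq:Vads}, the equation in \eqref{eq:zeta} is equivalent to $V_1=V_2$. This proves the first two claims.

(1) Suppose that $\zeta-1=x^kb(y)+O(x^{k+1})$ with $k\ge1$ and $b\not\equiv0$. The terms of order $x^{k-2}$ in \eqref{eq:zeta} give
\[
k(k-n)=-\frac{4\ms^2}{n-1},
\]
which is \eqref{eq:exc}. The bound $\ms^2>-n^2/4$ forces $k\le n+1$. So for all other masses $\zeta-1$ is flat on $Y$, and hence so is $v=w_2-w_1$.

Let $\gamma=(n+3)/(n-1)$. By \eqref{eq:Vads} we have $\tau w_j=\ms^2w_j^\gamma$. Therefore $(-\Delta_g+W)v=0$ with
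\[
W=V-\ms^2\Omega_1^{-2}\,\frac{\zeta^\gamma-1}{\zeta-1}.
\]
Near $Y$ the function $x^2W$ is smooth, and on $Y$ it is constant. Lemma~\ref{lem:ell} gives $v=0$.

(2) The values $k=n$ and $k=n+1$ correspond to $\ms^2\le0$. If $\ms^2<0$, then \eqref{eq:zeta} excludes an interior maximum with $\zeta>1$ and an interior minimum with $\zeta<1$. If $\ms^2=0$, the strong maximum principle applies. In both cases $\zeta\equiv1$ when $X$ is compact.

Now let \eqref{eq:exc} hold with $1\le k\le n-1$, so that $\ms^2>0$. Take a closed connected manifold $(N,h)$ of dimension $n-1$, and put
\[
X=[0,2]\times N,\qquad g=ds^2+\E^{2\alpha(s)}h,
\]
with $\alpha$ to be determined. Choose a smooth function $\zeta(s)$, symmetric about $s=1$, with $\zeta=1+s^k$ near $0$, $\zeta'>0$ on $(0,1)$, and $\zeta''(1)<0$. Choose a smooth symmetric function $\Omega_1(s)$, positive on $(0,2)$ and equal to $s$ near $0$, such that
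\[
Z:=\ms^2\Omega_1^{-2}\zeta\big(1-\zeta^{4/(n-1)}\big)-\zeta''
\]
vanishes at $s=1$. This only prescribes the positive number $\Omega_1(1)$. Equation \eqref{eq:zeta} now reads
\[
\alpha'=\frac{\Omega_1'}{\Omega_1}+\frac{Z}{(n-1)\zeta'} .
\]
The right-hand side is smooth at $s=1$, where $\zeta'$ has a simple zero. Near $0$ the function $s^{2-k}Z$ is smooth, and by \eqref{eq:exc} its value at $0$ is $-k(n-1)$. So the two poles at $s=0$ cancel, and by symmetry the same happens at $s=2$. Thus $\alpha$ is smooth on $[0,2]$.

Finally, $\Omega_2=\Omega_1\zeta^{-2/(n-1)}$ has a smaller maximum than $\Omega_1$. Hence no map $(t,p)\mapsto(t,\Phi(p))$ is an isometry between the two spacetimes.
\end{proof}

\appendix

\section{A Carleman inequality}\label{app:c}

The method of this appendix is classical. The coordinates in Lemma~\ref{lem:carl2} go back to \cite{aks}, and related estimates at a degenerate boundary can be found in \cite{ma,ru}. We give the proof because we need every $l>-\frac12$ and variable metrics.

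Let $S$ be a compact manifold, possibly with boundary, equipped with a smooth positive measure, and let $\|\cdot\|$ be the norm of $L^2(S)$. A smooth function $v(\xi,\vartheta)$ on $(-\infty,\xi_1]\times S$ is \emph{admissible} if it is flat on $\partial S$ and all its derivatives decay faster than any exponential as $\xi\to-\infty$. Consider
\[
\mathcal L=-\partial_\xi^2+A(\xi)+\mathcal R .
\]
Here $A(\xi)$ is a symmetric differential operator in the interior of $S$. Its coefficients and their derivatives grow at most like a power of the inverse distance to $\partial S$, uniformly in $\xi$. Put
\[
a_\xi(v)=\spr{A(\xi)v}{v},\quad \dot a_\xi(v)=\spr{A'(\xi)v}{v},\quad b_\xi(v)=a_\xi(v)+C_0\|v\|^2 .
\]
We assume that for admissible $v$ and every $\xi\le\xi_1$,
\be\label{eq:ass}
b_\xi(v)\ge\|v\|^2,\quad \dot a_\xi(v)\ge-C_0\E^\xi b_\xi(v),\quad \|\mathcal Rv\|\le C_0\E^\xi\big(\|v'\|+b_\xi(v)^{1/2}\big).
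\ee

\begin{lemma}\label{lem:carl}
Let $\eta(\xi)=\xi-\E^{\xi/2}$. There are $\xi_0<\min(0,\xi_1)$ and $C$ such that
\[
\int\E^{\xi/2}\E^{-2\sigma\eta}\|v\|^2d\xi\le C\int\E^{-2\sigma\eta}\|\mathcal Lv\|^2d\xi
\]
for all $\sigma\ge1$ and all admissible $v$ supported in $\xi\le\xi_0$.
\end{lemma}

\begin{proof}
Put $w=\E^{-\sigma\eta}v$. Then $\E^{-\sigma\eta}(\partial_\xi^2-A)v=\mathcal Sw+\mathcal Tw$, where
\[
\mathcal Sw=w''+\sigma^2\eta'^2w-Aw,\qquad \mathcal Tw=2\sigma\eta'w'+\sigma\eta''w .
\]
Integration by parts in $\xi$ gives
\[
2\re\int\spr{\mathcal Sw}{\mathcal Tw}=\int\Big(-4\sigma\eta''\|w'\|^2+\big(\sigma\eta''''-4\sigma^3\eta'^2\eta''\big)\|w\|^2+2\sigma\eta'\dot a_\xi(w)\Big).
\]
For $\xi\le0$ we have $\frac12\le\eta'\le1$, $\eta''=-\frac14\E^{\xi/2}$, and $\eta''''=-\frac1{16}\E^{\xi/2}$. So by \eqref{eq:ass} the right-hand side is at least
\[
\int\E^{\xi/2}\Big(\sigma\|w'\|^2+\frac{\sigma^3}8\|w\|^2\Big)-2C_0\sigma\int\E^\xi b_\xi(w).
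\]
Pairing $\mathcal Sw$ with $\sigma\E^{\xi/2}w$ and integrating by parts yields
\[
\sigma\int\E^{\xi/2}b_\xi(w)\le\frac12\int\|\mathcal Sw\|^2+C\sigma^3\int\E^{\xi/2}\|w\|^2 .
\]
Let $\mathcal N=\int\E^{\xi/2}\big(\sigma\|w'\|^2+\sigma b_\xi(w)+\sigma^3\|w\|^2\big)$. The last two estimates show that
\[
\mathcal N\le C\int\|\mathcal Sw+\mathcal Tw\|^2+C\E^{\xi_0/2}\mathcal N .
\]
Moreover, \eqref{eq:ass} gives $\int\E^{-2\sigma\eta}\|\mathcal Rv\|^2\le C\E^{3\xi_0/2}\mathcal N$. The constants do not depend on $\sigma$ or $\xi_0$, so both error terms are absorbed when $\xi_0$ is sufficiently negative.
\end{proof}

Now assume Hypothesis~\ref{hyp} and let $p\in X$. Choose coordinates centered at $p$ in which $g(p)$ is the identity matrix. If $p\in Y$, take collar coordinates $(x,y)$ with this property. Add a variable $s\in\R$, and let $r$ be the Euclidean norm in all $n+1$ variables.

\begin{lemma}\label{lem:carl2}
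There are $R_0\in(0,1)$ and $C$ such that
\[
\|r^{-\sigma}v\|_{L^2}\le C\E^\sigma\|r^{-\sigma}(\tau-\partial_s^2)v\|_{L^2},\qquad\sigma\ge1,
\]
for all smooth $v$ supported in $\{r<R_0\}$ that are flat at the origin and, if $p\in Y$, on $\{x=0\}$.
\end{lemma}

\begin{proof}
Let $p\in Y$, let $S$ be the unit hemisphere, and put $G=ds^2+g$. In polar coordinates the function $\mu=|\nabla r|_G^2$ is smooth on $[0,R_0)\times S$ and equals one at $r=0$. The vector field $\mu^{-1}\nabla r$ is also smooth up to $r=0$, and its $r$-component is one. It is tangent to $\partial S$ because $dx(\nabla r)=x/r$. Transporting the angular variables from $r=0$ along its flow, we obtain coordinates $(r,\vartheta)$ in which
\[
G=\mu^{-1}\big(dr^2+r^2\gamma(r)\big),\qquad x=r\beta(r,\vartheta).
\]
Here $\gamma(r)$ is a smooth family of metrics on $S$ with $\gamma(0)$ round. The function $\beta$ is a smooth defining function of $\partial S$, and $\beta(0,\cdot)$ is the sine of the distance to $\partial S$. In particular, $\partial_r\beta=O(\beta)$.

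Put $\xi=\log r$ and use the round measure on $S$. Then
\[
r^{(n-1)/2}\,\mu^{-1}r^2(\tau-\partial_s^2)\,r^{-(n-1)/2}=-\partial_\xi^2+A(\xi)+\mathcal R,
\]
where $A(\xi)$ is the operator of the form
\[
a_\xi(v)=\int_S\Big(|dv|^2_{\gamma(r)}+\frac{l(l+1)}{\mu\beta^2}|v|^2+\frac{(n-1)^2}4|v|^2\Big)
\]
and $|\mathcal Rv|\le Cr\big(|\partial_\xi v|+|d_\vartheta v|+|v|/\beta\big)$. Apply Hardy's inequality \eqref{eq:hardy} on $S$ and recall that $l(l+1)>-\frac14$. For small $r$ and large $C_0$ it follows that $b_\xi(v)$ is comparable to $\|v\|_{H^1(S)}^2$, that it dominates $\|v/\beta\|^2$, and that $|\dot a_\xi(v)|\le Cr\|v\|_{H^1(S)}^2$. Thus \eqref{eq:ass} holds.

We have $r^{-\sigma}\le\E^{-\sigma\eta}\le\E^\sigma r^{-\sigma}$, and $d\xi\,d\vartheta$ is comparable to $r^{-n-1}$ times Lebesgue measure. So Lemma~\ref{lem:carl}, applied to $r^{(n-1)/2}v$, gives
\[
\|r^{-\sigma-3/4}v\|_{L^2}\le C\E^\sigma\|r^{1-\sigma}(\tau-\partial_s^2)v\|_{L^2},
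\]
which implies the claim. If $p\in X^\circ$, take the whole sphere for $S$ and omit the terms containing $\beta$. The potential then contributes $O(r^2)$ to $\mathcal R$.
\end{proof}

The next statement is of the type proved by Mazzeo \cite{ma}.

\begin{lemma}\label{lem:ell}
Let $Y\ne\emptyset$ and let $W\in C^\infty(X^\circ)$ be real. Suppose that $x^2W$ is smooth up to $Y$ and equals a constant $c\in\R$ there. Then every solution of $(-\Delta_g+W)v=0$ that is flat on $Y$ vanishes identically.
\end{lemma}

\begin{proof}
Take $S=Y$ and $\xi=\log x$. The operator $x^{-1/2}x^2(-\Delta_g+W)x^{1/2}$ has the form $\mathcal L$ with
\[
a_\xi(v)=\E^{2\xi}\int_Y|dv|_{h(x)}^2\,dS+\big(c+\tfrac14\big)\|v\|^2
\]
and $|\mathcal Rv|\le Cx(|\partial_\xi v|+|v|+x|d_yv|)$. For small $x$ we have $\dot a_\xi\ge0$, so \eqref{eq:ass} holds.

Apply Lemma~\ref{lem:carl} to $\chi x^{-1/2}v$, where $\chi(\xi)$ is supported in $\xi\le\xi_0$ and equals one for $\xi\le\xi_0-1$. Since $\eta$ is increasing, the right-hand side is $O(\E^{-2\sigma\eta(\xi_0-1)})$. Letting $\sigma\to\infty$ gives $v=0$ for $\xi<\xi_0-1$. Unique continuation in the connected manifold $X^\circ$ \cite{aks} completes the proof.
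\end{proof}

\section{The wave equation}\label{app:w}

Let $H\ge0$ be as in Section~\ref{sec:asy}, with form $q$. For a bounded real Lipschitz function $\chi$, multiplication by $\E^\chi$ preserves the form domain, and
\[
\re q(u,\E^{2\chi}u)=q(\E^\chi u,\E^\chi u)-\int|\nabla\chi|^2|\E^\chi u|^2 .
\]
Hence $\|\E^\chi\E^{-tH}\E^{-\chi}\|\le\exp(t\|\nabla\chi\|_\infty^2)$. Let $d$ be the distance between the supports of $u_1,u_2\in L^2(X)$. Taking $\chi=\frac d{2t}\min(d(\cdot,\supp u_1),d)$ gives the Davies--Gaffney estimate
\[
|\spr{\E^{-tH}u_1}{u_2}|\le\E^{-d^2/4t}\|u_1\|\|u_2\| .
\]
For a nonnegative self-adjoint operator on a metric measure space, this estimate is equivalent to finite propagation speed \cite{cs}:
\be\label{eq:fps}
\spr{\cos(t\sqrt H)u_1}{u_2}=0\qquad\text{for }|t|<d .
\ee

We also use the global form of Tataru's theorem; see \cite{ta} and \cite[Chapters~2 and~3]{kkl}.

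\begin{theorem}\label{th:tataru}
Let $(N,g)$ be a smooth Riemannian manifold without boundary, let $V\in C^\infty(N)$, and let $O\subset N$ be open. Suppose that $u$ is a smooth solution of $(\partial_t^2-\Delta_g+V)u=0$ on $(-T,T)\times N$ that vanishes on $(-T,T)\times O$. Then $u(0,p)=0$ whenever $p$ can be joined to $O$ by a path in $N$ of length less than $T$.
\end{theorem}

Only a neighborhood of the path enters, so $N$ need not be complete. Paths in $X$ can be pushed into $X^\circ$ with an arbitrarily small change of length. The theorem therefore applies to $N=X^\circ$ with the distance of $X$.

\end{document}
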